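\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Discrete Hilbert transforms with a multiple singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B32, 46E22, 15A18}

\begin{document}

\begin{abstract}
Belov, Mengestie, and Seip proved that the nodes of a unitary weighted
discrete Hilbert transform lie on a circle or a straight line. We obtain
the same conclusion for every bounded transform that attains its norm on a
three-dimensional subspace. More generally, suppose that a singular value
has multiplicity at least $2\kappa+3$ and is exceeded by at most $\kappa$
singular values. Then, unless the matrix is finite and of size
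$O(\kappa)$, at most $\kappa$ nodes of either kind lie on either side of
some circle or line. The multiplicity $2\kappa+3$ and the number of
exceptional nodes are best possible for every $\kappa$. A description of
the isometric discrete Hilbert transforms follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ and $\Lambda$ be disjoint, nonempty, at most countable subsets
of $\CC$, carrying positive weights $v$ and $w$. The discrete Hilbert
transform $H=H_v(\Gamma,\Lambda)$ takes a function $a$ on $\Gamma$ to the
function
\[
(Ha)(\lambda)=\sum_{\gamma\in\Gamma}\frac{a(\gamma)v(\gamma)}{\lambda-\gamma},
\qquad \lambda\in\Lambda .
\]
We write $\ell^2_v$ for the space with norm
$\|a\|^2=\sum|a(\gamma)|^2v(\gamma)$. We call $H$ bounded if
$\sum_\gamma v(\gamma)|\lambda-\gamma|^{-2}<\infty$ for each $\lambda$ in
$\Lambda$ and $H$ maps $\ell^2_v$ boundedly into $\ell^2_w$. Belov,
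Mengestie, and Seip \cite{BMS} showed that $H$ can be unitary only when
$\Gamma\cup\Lambda$ lies on a circle or a straight line. Their argument
uses that the columns of $H$ are orthogonal and also that they span
$\ell^2_w$. How much of unitarity does the localization really require?

It turns out that three extremal vectors are enough, while two are not.
If the norm of $H$ is a singular value of multiplicity at least three, then
the nodes are on a circle or a line, whatever the rest of the spectrum may
be. We also find the sharp version of this statement for the lower singular
values, where finitely many nodes may leave the circle. One consequence is
that three orthogonal reproducing kernels can replace the second orthogonal
basis in the characterization, given in \cite{BMS}, of the spaces of
de~Branges \cite{DB} and Clark \cite{CL}.

\section{Localization of the nodes}

\begin{theorem}\label{t1}
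Let $H=H_v(\Gamma,\Lambda)$ be bounded. If $\|Ha\|=\|H\|\,\|a\|$ for all
$a$ in a three-dimensional subspace of $\ell^2_v$, then $\Gamma\cup\Lambda$
is contained in a circle or a straight line.
\end{theorem}

This applies to every isometry, co-isometry, or partial isometry of rank at
least three. In particular, it contains \cite[Theorem 1]{BMS}, apart from
the elementary case of at most four nodes. Theorem~\ref{t1} is the case
$\kappa=0$ of our main result.

\begin{theorem}\label{t2}
Let $H=H_v(\Gamma,\Lambda)$ be bounded, let $s>0$, and let $\kappa\ge0$ be
an integer. Assume that
\begin{itemize}
\item[(i)] the spectral subspace of $H^*H$ for $(s^2,\infty)$ has dimension
at most $\kappa$;
\item[(ii)] $\dim\ker(H^*H-s^2I)\ge 2\kappa+3$;
\item[(iii)] if $\kappa\ge1$, then $\Gamma$ or $\Lambda$ has at least
$20\kappa+10$ points.
\end{itemize}
Then there is a circle or straight line $C$ such that each of the two
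components of $\CC\setminus C$ contains at most $\kappa$ points of $\Gamma$
and at most $\kappa$ points of $\Lambda$.
\end{theorem}

For example, all but finitely many nodes lie on a circle or a line if
$\Gamma$ is infinite and $H^*H-I$ has finite rank. The same holds if $H$
has infinite rank and $H^*H$ has finite spectrum.

The proof takes up the rest of this section. The main task is to find one
singular vector supported on a circle or a line; Lemma~\ref{l6} then
locates all the nodes. The only nonstandard result that we quote is the
theorem of Khavinson and Neumann \cite{KN}: \emph{if $R$ is a rational
function of degree $d\ge2$, then the equation $\bar z=R(z)$ has at most
$5d-5$ solutions in $\CC$.}

\subsection*{Notation and symmetries}
After multiplying $w$ by a constant, we have $s=1$. Put
$\Omega=\Gamma\cup\Lambda$, and let $\omega$ equal $v$ on $\Gamma$ and $w$
on $\Lambda$. Elements of $\ell^2_\omega=\ell^2_v\oplus\ell^2_w$ are viewed
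both as functions on $\Omega$ and as pairs $\psi=(a,b)$. The identity
function is denoted by $z$, and $\delta_x$ is the indicator function of
$\{x\}$. We have
\[
(H^*b)(\gamma)=\sum_{\lambda}\frac{b(\lambda)w(\lambda)}{\bar\lambda-\bar\gamma}.
\]
The rows and columns of $H$ are square summable, and
$|\lambda-\gamma|^2\le(1+|\lambda|^2)(1+|\gamma|^2)$. Hence
\begin{equation}\label{adm}
\sum_{x\in\Omega}\frac{\omega(x)}{1+|x|^2}<\infty .
\end{equation}

The problem has two symmetries. First, $-H^*$ is the discrete Hilbert
transform from $\overline\Lambda$ to $\overline\Gamma$, and it satisfies
(i)--(iii) when $H$ does. So $\Gamma$ and $\Lambda$ may be interchanged.
Second, apply a M\"obius map $x\mapsto(c_1x+c_2)/(c_3x+c_4)$ of determinant
$1$ whose pole is not in $\Omega$, and divide $\omega(x)$ by
$|c_3x+c_4|^2$. In the standard orthonormal bases, $H$ has entries
$\sqrt{v(\gamma)w(\lambda)}/(\lambda-\gamma)$, and the only effect on this
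matrix is that its rows and columns are multiplied by unimodular numbers.
Thus the hypotheses and the conclusion are M\"obius invariant, and the
quantities $|\psi(x)|\sqrt{\omega(x)}$ are preserved.

Let $S(a,b)=(H^*b,Ha)$, which is a self-adjoint operator on
$\ell^2_\omega$, and set
\[
G=\{(a,Ha):a\in\ell^2_v\},\qquad G_*=\{(H^*b,b):b\in\ell^2_w\},\qquad
K=G\cap G_*=\ker(I-S).
\]
Let $\Theta$ be the spectral subspace of $S$ for $(1,\infty)$. It is
spanned by the vectors $(a,Ha/t)$ with $H^*Ha=t^2a$ and $t>1$. Thus
$\dim\Theta\le\kappa$ and $\dim K\ge2\kappa+3$. The indefinite form
\[
[(a,b),(a',b')]=\langle b,b'\rangle-\langle a,a'\rangle
\]
satisfies
\begin{equation}\label{orth}
[\phi,\psi]=0,\qquad \phi\in G,\ \psi\in G_* .
\end{equation}
A vector $(a,Ha)$ is orthogonal to $\Theta$ exactly when $a$ is orthogonal
to the eigenvectors of $H^*H$ with eigenvalue greater than $1$, and
similarly for $G_*$. Therefore
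\begin{equation}\label{sign}
[\phi,\phi]\le0\ \text{ on } G\cap\Theta^\perp,\qquad
[\phi,\phi]\ge0\ \text{ on } G_*\cap\Theta^\perp ,
\end{equation}
and in both cases equality holds only if $\phi$ is in $K$.

\subsection*{A commutator identity}
For $\varepsilon>0$ we put $\rho=1+\varepsilon^2|z|^2$ and introduce the
bounded real functions
\[
g_1=\frac{\re z}{\rho},\qquad g_2=\frac{\im z}{\rho},\qquad
g_3=\frac{\varepsilon|z|^2}{\rho}.
\]

\begin{lemma}\label{l1}
For $\psi=(a,b)$ in $K$ we have
\begin{equation}\label{ims}
\sum_{i=1}^3\langle(I-S)g_i\psi,g_i\psi\rangle
=\re\big(\alpha_0\overline{\beta_1}-\alpha_1\overline{\beta_0}\big),
\end{equation}
where $\alpha_l=\sum_\Gamma \bar z^{\,l}av/\rho$ and
$\beta_l=\sum_\Lambda z^{l}bw/\rho$.
\end{lemma}

\begin{proof}
The four series converge absolutely by \eqref{adm}. If $g$ is real and
bounded, then the relations $Ha=b$ and $H^*b=a$ give
\[
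\langle(I-S)g\psi,g\psi\rangle=\|ga\|^2+\|gb\|^2-2\re\langle Hga,gb\rangle
=\re\langle(g^2H-2gHg+Hg^2)a,b\rangle .
\]
The last operator has kernel $(g(\lambda)-g(\gamma))^2/(\lambda-\gamma)$.
By the formula for the chordal distance on the Riemann sphere,
\[
\sum_{i=1}^3\frac{(g_i(\lambda)-g_i(\gamma))^2}{\lambda-\gamma}
=\frac{|\lambda-\gamma|^2}{\rho(\lambda)\rho(\gamma)(\lambda-\gamma)}
=\frac{\bar\lambda-\bar\gamma}{\rho(\lambda)\rho(\gamma)},
\]
and \eqref{ims} follows.
\end{proof}

We want to let $\varepsilon\to0$, which requires a good choice of the point
at infinity. Let $K_1$ be the space of those $\psi$ in $K$ for which
\begin{equation}\label{K1}
\sum_\Omega(1+|z|)^{1/2}|\psi|\,\omega<\infty
\qquad\text{and}\qquad
\sum_\Omega|z\psi\theta|\,\omega<\infty\quad(\theta\in\Theta).
\end{equation}
After the change of variable $x\mapsto-1/(x-\xi)$, these sums become
\[
\sum_x\Big(1+\frac1{|x-\xi|}\Big)^{1/2}\frac{|\psi(x)|\omega(x)}{|x-\xi|}
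\qquad\text{and}\qquad
\sum_x\frac{|\psi(x)\theta(x)|\omega(x)}{|x-\xi|}.
\]
Their area integrals over $|\xi|<1$ are bounded by constant multiples of
$\sum|\psi|\omega/(1+|z|)$ and $\sum|\psi\theta|\omega$, which are finite.
So for any given $\psi$ in $K$, almost every $\xi$ in the unit disk makes
\eqref{K1} true. Let $P$ be the orthogonal projection onto $K$. Since
$\Omega$ is countable, we may and will assume that \emph{$P\delta_y$
belongs to $K_1$ for every $y$ in $\Omega$}.

Let $K_0$ consist of those $\psi=(a,b)$ in $K_1$ that satisfy
\[
\sum_\Gamma av=\sum_\Lambda bw=0,\qquad
\sum_\Omega z\psi\bar\theta\,\omega=\sum_\Omega\bar z\psi\bar\theta\,\omega=0
\quad(\theta\in\Theta).
\]
The codimension of $K_0$ in $K_1$ is at most $2\kappa+2$.

\begin{lemma}\label{l2}
If $\psi=(a,b)$ is in $K_0$, then for all $\lambda'$ in $\Lambda$ and
$\gamma'$ in $\Gamma$,
\begin{equation}\label{conj}
\sum_\gamma\frac{\bar\gamma\,a(\gamma)v(\gamma)}{\lambda'-\gamma}
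=\overline{\lambda'}\,b(\lambda'),\qquad
\sum_\lambda\frac{\lambda\,b(\lambda)w(\lambda)}{\bar\lambda-\overline{\gamma'}}
=\gamma' a(\gamma').
\end{equation}
\end{lemma}

\begin{proof}
Write $t=\varepsilon|z|$. Since $\sum av=0$, we have
\[
|\alpha_0|\le\varepsilon^{1/2}\sum_\Gamma|z|^{1/2}|a|v\,\frac{t^{3/2}}{1+t^2},
\qquad
|\alpha_1|\le\varepsilon^{-1/2}\sum_\Gamma|z|^{1/2}|a|v\,\frac{t^{1/2}}{1+t^2}.
\]
Both sums tend to $0$ with $\varepsilon$, by \eqref{K1} and dominated
convergence. The same estimates hold for $\beta_0$ and $\beta_1$, so the
right-hand side of \eqref{ims} tends to $0$.

Next, $|g_i|\le|z|$, and $(g_1,g_2,g_3)\to(\re z,\im z,0)$ pointwise.
Hence $\langle g_i\psi,\theta\rangle\to0$ for every $\theta$ in $\Theta$.
Decompose $I-S=D_+-D_-$ into its positive and negative parts. As $D_-$
vanishes on $\Theta^\perp$, we get $\langle D_-g_i\psi,g_i\psi\rangle\to0$.
Now \eqref{ims} shows that $\langle D_+g_i\psi,g_i\psi\rangle\to0$ as well.
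Consequently $\|(I-S)g_i\psi\|\to0$.

We evaluate $(I-S)(\bar z\psi/\rho)$ at $\lambda'$ and $(I-S)(z\psi/\rho)$
at $\gamma'$, and let $\varepsilon\to0$. This gives \eqref{conj}. Dominated
convergence applies because $\sum|\psi|\omega<\infty$ and
$|\gamma|/|\lambda'-\gamma|\le1+|\lambda'|/|\lambda'-\gamma|$, with a
similar bound for the second series.
\end{proof}

\subsection*{Divided differences of $\bar z$}
Let $\Omega_0$ be the union of the supports of the elements of $K_0$. For
$x$ in $\Omega_0$ we put
\[
e_x(y)=\frac{\bar y-\bar x}{y-x},\qquad y\in\Omega\setminus\{x\}.
\]

\begin{lemma}\label{l3}
The value $e_x(x)$ can be chosen so that $e_x\psi\in G$ and
$\overline{e_x}\psi\in G_*$ for every $\psi$ in $K_0$.
\end{lemma}

\begin{proof}
Let $e$ be the extension of $e_x$ with $e(x)=0$. Take $\psi=(a,b)$ in
$K_0$, and put $c=\sum_\Gamma eav$. Writing
$\lambda-x=(\lambda-\gamma)+(\gamma-x)$ and using \eqref{conj}, we obtain
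\[
(\lambda-x)\,H(ea)(\lambda)=c+(\bar\lambda-\bar x)\,b(\lambda),
\qquad\lambda\in\Lambda .
\]
If $x$ is in $\Lambda$, then the choice $\lambda=x$ shows that $c=0$, and
so $H(ea)=eb$ except possibly at $x$. If $x$ is in $\Gamma$, then
$H(ea-c\,\delta_x/v(x))=eb$. In either case $e\psi+t(\psi)\delta_x$ is in
$G$ for some number $t(\psi)$. The same computation for $H^*$, with the
second identity in \eqref{conj}, gives a number $t_*(\psi)$ such that
$\bar e\psi+t_*(\psi)\delta_x$ is in $G_*$.

For $\psi$ and $\psi'$ in $K_0$, it follows from \eqref{orth} that
\[
[e\psi+t(\psi)\delta_x,\psi']=0=[\psi,\bar e\psi'+t_*(\psi')\delta_x].
\]
Since $[e\psi,\psi']=[\psi,\bar e\psi']$, we conclude that
\[
t(\psi)\overline{\psi'(x)}=\psi(x)\overline{t_*(\psi')} .
\]
Some element of $K_0$ does not vanish at $x$. Hence there is a constant
$\tau$ with $t(\psi)=\tau\psi(x)$ and $t_*(\psi)=\bar\tau\psi(x)$ for all
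$\psi$ in $K_0$. We set $e_x(x)=\tau$.
\end{proof}

Let $\E$ be the linear span of the bounded functions $e_x$,
$x\in\Omega_0$. If $\psi$ is in $K_0$ and $g$ is in $\E$, then
$g\psi\in G$, $\bar g\psi\in G_*$, and
$[g\psi,g\psi]=[\bar g\psi,\bar g\psi]$. The two inequalities in
\eqref{sign} point in opposite directions, and therefore
\begin{equation}\label{both}
g\psi\perp\Theta\ \text{ and }\ \bar g\psi\perp\Theta
\quad\Longrightarrow\quad g\psi\in K_1\ \text{ and }\ \bar g\psi\in K_1 .
\end{equation}
For fixed $\psi$, the conditions on the left define a subspace of $\E$ of
codimension at most $2\kappa$.

When $\Omega$ is finite, we shall also use the following observation.
\begin{itemize}
\item[(M)] Let $L\ne\{0\}$ have codimension at most $c$ in $K$, and let
$\psi$ be a nonzero element of $L$ whose support $\Sigma$ is minimal. Then
the elements of $K$ supported in $\Sigma$ form a space of dimension at most
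$c+1$.
\end{itemize}
Indeed, two independent elements of $L$ supported in $\Sigma$ would have a
nonzero linear combination with smaller support.

\begin{lemma}\label{l4}
There is a nonzero $\psi$ in $K_0$ with $\dim\E\psi<\infty$. If $\Omega$ is
finite, then $\psi$ can be chosen so that $\dim\E\psi\le4\kappa+3$.
\end{lemma}

\begin{proof}
The vectors $P\delta_y$ lie in $K_1$ and span a dense subspace of $K$, so
we can find $2\kappa+3$ of them that are linearly independent. Some nonzero
combination $\psi=P\chi$ of these belongs to $K_0$, and here $\chi$ has
finite support. By \eqref{both}, the functions $g$ in $\E$ such that
\[
g\psi\in K_0,\qquad \bar g\psi\in K_0,\qquad g\chi=0
\]
form a subspace of finite codimension. For such a $g$, Lemma~\ref{l3} shows
that $|g|^2\psi=g(\bar g\psi)$ is in $G$ and that $|g|^2\psi=\bar g(g\psi)$
is in $G_*$. Thus $|g|^2\psi$ is in $K$, and
\[
\|g\psi\|^2=\langle|g|^2\psi,P\chi\rangle=\langle|g|^2\psi,\chi\rangle=0 .
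\]
Hence $\E\psi$ has finite dimension.

If $\Omega$ is finite, then $K_1=K$, and we choose $\psi$ instead by
applying (M) to $L=K_0$. Together with \eqref{both}, this gives
$\dim\E\psi\le2\kappa+(2\kappa+3)$.
\end{proof}

\subsection*{The circle}

\begin{lemma}\label{l5}
Some nonzero element of $K$ is supported on a circle or a straight line.
\end{lemma}

\begin{proof}
It suffices to find a nonzero element of $K$ on whose support a nontrivial
linear combination of $1,z,\bar z,|z|^2$ vanishes. Indeed, the real or the
imaginary part of this combination is again nontrivial, and its zeros lie
on a circle or a line.

Suppose first that $\kappa=0$ and $\Omega$ is finite. Take
$\varepsilon=1$, and let $L$ be the subspace of $K$ on which
$\alpha_0=\alpha_1=0$. Since $I-S\ge0$, Lemma~\ref{l1} shows that
$g_iL\subset K$ for $i=1,2,3$. Choose $\psi$ as in (M), with $c=2$. Then
$\psi,g_1\psi,g_2\psi,g_3\psi$ are linearly dependent, and multiplication
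by $\rho$ gives the required combination.

In the remaining cases we may assume by symmetry that
$\#\Lambda\ge\#\Gamma$. Let $\psi$ be given by Lemma~\ref{l4}, and let
$\Sigma$ be its support. In view of (iii), there is an integer $r\ge2$ such
that
\[
\dim\E\psi\le r,\qquad \#\Lambda\ge5r-5;
\]
when $\Omega$ is finite, we take $r=4\kappa+3$. If $a$ is supported on
exactly $j$ points, $1\le j<\infty$, then $Ha$ is the restriction of a
rational function with at most $j-1$ zeros. It follows that
\begin{equation}\label{supp}
\text{every nonzero element of $G$ is nonzero at more than $5r-5$ points.}
\end{equation}
In particular, $\#\Sigma>5r-5$.

Pick distinct points $x_0,\dots,x_r$ in $\Sigma$. There is a nontrivial
relation $\sum c_je_{x_j}=0$ on $\Sigma$. Since $(z-x)e_x=\bar z-\bar x$
everywhere on $\Omega$, multiplication by $\prod(z-x_j)$ yields
\[
\bar z\,p_1(z)=p_0(z)\quad\text{on }\Sigma,
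\]
where
\[
p_1=\sum_jc_j\prod_{l\ne j}(z-x_l)\not\equiv0,\qquad
p_0=\sum_jc_j\bar x_j\prod_{l\ne j}(z-x_l).
\]
Write $p_i=q\,q_i$ with $q_0$ and $q_1$ relatively prime. Let $d$ be the
degree of $R=q_0/q_1$, and let $F$ be the zero set of $q$. Then
$\#F\le r-d$, and on $\Sigma\setminus F$ we have $q_1\ne0$ and
$\bar z=R(z)$. If $d\ge2$, the Khavinson--Neumann theorem would give
$\#\Sigma\le r-d+5d-5\le5r-5$. Thus $d\le1$.

There is therefore a constant $c$ such that
\[
e_x(y)=\frac{R(y)-R(x)}{y-x}=\frac{c}{q_1(x)q_1(y)}
\]
for distinct $x$ and $y$ in $\Sigma\setminus F$. Fix two distinct points
$x$ and $x'$ of this set, and put $g=q_1(x)e_x-q_1(x')e_{x'}$. The vector
$g\psi$ is in $G$ and is supported in $F\cup\{x,x'\}$. This set has at most
$r+2\le5r-5$ points, so $g\psi=0$ by \eqref{supp}. Hence
\[
q_1(x)(\bar z-\bar x)(z-x')-q_1(x')(\bar z-\overline{x'})(z-x)=0
\quad\text{on }\Sigma .
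\]
The coefficients of $|z|^2$ and $\bar z$ on the left cannot both vanish,
and the lemma is proved.
\end{proof}

The next lemma completes the proof of Theorem~\ref{t2}.

\begin{lemma}\label{l6}
Suppose that a nonzero $\psi=(a,b)$ in $K$ is supported on a circle or
straight line $C$. Then each component of $\CC\setminus C$ contains at most
$\kappa$ points of $\Gamma$ and at most $\kappa$ points of $\Lambda$.
\end{lemma}

\begin{proof}
By the two symmetries, we may assume that $C=\RR$, and it is enough to
exclude the existence of $\kappa+1$ points $\lambda_0,\dots,\lambda_\kappa$
of $\Lambda$ in the upper half-plane. (Condition \eqref{K1} is no longer
needed.) By \eqref{adm}, the function
\[
f(z)=\sum_{\gamma\in\Gamma\cap\RR}\frac{a(\gamma)v(\gamma)}{z-\gamma}
\]
is holomorphic off $\RR$. It is not identically zero in the upper
half-plane, because $a\ne0$ and $iyf(\gamma+iy)\to a(\gamma)v(\gamma)$ as
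$y\to0^+$ for real $\gamma$ in $\Gamma$. Since $f=b$ on $\Lambda$, it has a
zero of some finite order $m_j\ge1$ at $\lambda_j$.

Let $U$ be the span of the functions $(z-\lambda_j)^{-l}$ with
$0\le j\le\kappa$ and $1\le l\le m_j$. They are bounded on $\RR$. Repeated
use of the identity
\[
\sum_\gamma\frac{a(\gamma)v(\gamma)}{(\gamma-\xi)(z-\gamma)}
=\frac{f(z)-f(\xi)}{z-\xi}
\]
shows that $\phi_u=(ua,uf)$ is in $G$ for every $u$ in $U$. Here $uf$ is
defined at $\lambda_j$ by continuity. Put
\[
J(u)=\sum_{\Lambda\cap\RR}u|b|^2w-\sum_{\Gamma\cap\RR}u|a|^2v .
\]
As $\psi$ vanishes off $\RR$, \eqref{orth} gives $J(u)=[\phi_u,\psi]=0$,
and hence also $J(\bar u)=0$, for $u$ in $U$. The partial fraction
expansion of $u(z)\overline{u(\bar z)}$ shows that $|u|^2=u_1+\bar u_2$ on
$\RR$ with $u_1$ and $u_2$ in $U$. Thus $J(|u|^2)=0$.

We now choose $u=\sum_jc_j(z-\lambda_j)^{-m_j}\not\equiv0$ such that
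$\phi_u\perp\Theta$, which is possible because $\dim\Theta\le\kappa$. Then
\[
[\phi_u,\phi_u]=J(|u|^2)+\sum_{\Lambda\setminus\RR}|uf|^2w
\ge\sum_{j=0}^\kappa\Big|\frac{c_jf^{(m_j)}(\lambda_j)}{m_j!}\Big|^2w(\lambda_j)>0,
\]
in contradiction with \eqref{sign}.
\end{proof}

\section{Sharpness of the localization}

\begin{theorem}\label{t3}
For every $\kappa\ge0$ there are bounded discrete Hilbert transforms that
satisfy {\rm(i)} with $s=1$ and have the following respective properties.
\begin{itemize}
\item[(a)] $\Lambda$ is infinite, $\dim\ker(H^*H-I)\ge2\kappa+2$, and the
conclusion of Theorem~\ref{t2} fails.
\item[(b)] Conditions {\rm(ii)} and {\rm(iii)} hold, the kernel of $H^*H-I$
has dimension as large as we please, the only possible $C$ is $\RR$, and
each half-plane contains exactly $\kappa$ points of $\Gamma$ and exactly
$\kappa$ points of $\Lambda$.
\item[(c)] {\rm(For $\kappa\ge1$.)} Condition {\rm(ii)} holds,
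$\#\Gamma=\#\Lambda=4\kappa+3$, and the conclusion of Theorem~\ref{t2}
fails.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ have $n$ points, and let $A$ be the monic polynomial with
these zeros. Let $\mu$ be a positive summable weight on $\Omega$, which
will be a bounded set. Put $v=1/(\mu|A'|^2)$ and $w=\mu|A|^2$. The map
$p\mapsto a=p/(vA')$ is a bijection from the polynomials of degree less
than $n$ onto $\ell^2_v$, and $Ha=p/A$. If $\sigma=1$ on $\Lambda$ and
$\sigma=-1$ on $\Gamma$, we therefore have
\begin{equation}\label{form}
\|Ha\|^2-\|a\|^2=\sum_{x\in\Omega}\sigma(x)\mu(x)|p(x)|^2 .
\end{equation}
We will arrange that this form is the difference of two sums of $\kappa$
squared moduli of linear forms. Then (i) holds with $s=1$, and
$\dim\ker(H^*H-I)\ge n-2\kappa$.

Let $\Omega$ be the zero set of a real monic polynomial $\Pi$ of degree
$2n$ with simple zeros. We give half of the conjugate pairs of nonreal
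zeros to $\Gamma$ and the other half to $\Lambda$. A real zero $t$ goes to
$\Lambda$ if $\Pi'(t)>0$ and to $\Gamma$ otherwise. These signs alternate,
so $\#\Gamma=\#\Lambda=n$. Take $\mu=1/|\Pi'|$. By the residue theorem,
$\sum_xp(x)\overline{p(\bar x)}/\Pi'(x)=0$. When we subtract this sum from
\eqref{form}, the real points drop out, and we are left with
\begin{equation}\label{pairs}
\|Ha\|^2-\|a\|^2=\sum_{\im x>0}\sigma(x)\mu(x)
\Big|p(x)-\sigma(x)\frac{\Pi'(x)}{|\Pi'(x)|}\,p(\bar x)\Big|^2 .
\end{equation}

For (b), take $\Pi$ with $4\kappa$ nonreal zeros and let $n$ be large. Then
\eqref{pairs} has the required form. A curve $C$ as in Theorem~\ref{t2}
misses at most $4\kappa$ nodes, so it must be $\RR$.

For (c), and as a first step towards (a), we let $\kappa\ge0$ and put
\[
A_1=\prod_{j=1}^{\kappa+1}\big((z-j)^2+\eta^2\big),\quad B_1(z)=A_1(-z),\quad
E=A_1B_1,\quad Q=A_1'B_1-A_1B_1',
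\]
with $\eta>0$ small. The zeros of $A_1$ go to $\Gamma$ and those of $B_1$
to $\Lambda$, so that
\[
\frac{Q(z)}{E(z)}=-\sum_{E(x)=0}\frac{\sigma(x)}{z-x}.
\]
Thus $Q$ is an even polynomial of degree $4\kappa+2$ with leading
coefficient $c=-\sum\sigma(x)x>0$. At $j\pm\eta$, $1\le j\le\kappa+1$, we
have $Q/E=\pm1/\eta+O(1)$. Hence $Q$ changes sign at least $2\kappa+1$
times on the positive axis, and all its zeros are real and simple.

We take $\Pi=EQ/c$, so that $n=4\kappa+3$. At a zero $x$ of $E$ we have
$\Pi'(x)=-\sigma(x)E'(x)^2/c$, and \eqref{pairs} becomes
\[
\|Ha\|^2-\|a\|^2=c\sum_{\im x>0}\sigma(x)|s_x|^2,\qquad
s_x=\frac{p(x)}{E'(x)}+\frac{p(\bar x)}{E'(\bar x)} .
\]
Since $\deg p\le\deg E-2$, we have $\sum s_x=0$. The mean of the $\kappa+1$
numbers $s_x$ with $x$ in $\Lambda$ is therefore the negative of the mean
of the $\kappa+1$ numbers $s_x$ with $x$ in $\Gamma$. Subtracting from each
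$s_x$ the mean of its group leaves the form unchanged, and each group then
contributes only $\kappa$ squares. So (i) holds, and
$\dim\ker(H^*H-I)\ge2\kappa+3$.

The real line misses $4\kappa+4$ nodes. Any other circle or line misses at
least $4\kappa$ of the $4\kappa+2$ real nodes. If $\kappa\ge1$, it also
misses a nonreal node, because each of the lines $\im z=\pm\eta$ carries at
least four nodes. This proves (c).

For (a), remove one nonreal point $\gamma_0$ from $\Gamma$ in the last
example, and multiply $\mu(x)$ by $|x-\gamma_0|^2$. This amounts to
restricting \eqref{form} to the polynomials divisible by $z-\gamma_0$. The
form is still a difference of two sums of $\kappa$ squares, and now
$n=4\kappa+2$. The real nodes enter \eqref{form} only through the moments
of order at most $2n-2$ of the signed measure $\sigma\mu$ restricted to
$\RR$, which has exactly $n$ atoms.

The map from the positions and masses of these atoms to the first $2n$
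moments has nonzero Jacobian, since the Jacobian is, up to sign, a
confluent Vandermonde determinant times the product of the masses. We may
therefore add to $\Lambda$ a bounded infinite set of real points, far from
the old ones and of small total mass, and then restore the moments by small
changes of the old real nodes and their masses. The form \eqref{form} is
unchanged, so (i) holds and $\dim\ker(H^*H-I)\ge n-2\kappa=2\kappa+2$. Now
$C$ could only be $\RR$, but the upper half-plane contains $\kappa+1$
points of $\Lambda$.
\end{proof}

We add two remarks. Part (c) shows that a size condition linear in $\kappa$
is needed in Theorem~\ref{t2}. We have not found the best one: the least
number that can replace $20\kappa+10$ in (iii) lies between $4\kappa+4$ and
$20\kappa+10$.

Also, the finite rank perturbations allowed by Theorem~\ref{t2} cannot be
replaced by small trace class perturbations. Let $(\gamma_n)$ enumerate
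$\mathbb Z+i\mathbb Z$, and put $\lambda_n=\gamma_n+t_n$ and
$v(\gamma_n)=w(\lambda_n)=t_n$, where $0<t_n<1/2$. In the standard
orthonormal bases, $H$ has diagonal entries $1$, and its other entries have
modulus at most $2\sqrt{t_jt_n}$. Its distance in trace norm from a unitary
operator is thus at most $2(\sum\sqrt{t_n})^2$, which can be made
arbitrarily small.

\section{The isometric transforms with given $\Gamma$ and $v$}

Theorem~\ref{t1} and M\"obius invariance reduce the description of the
isometric transforms with $\#\Gamma\ge3$ to the case $\Gamma\subset\RR$. We
assume that $\sum v(\gamma)/(1+\gamma^2)<\infty$ and use, as in \cite{BMS},
the function
\[
\varphi(z)=\sum_\gamma v(\gamma)\Big(\frac1{\gamma-z}-\frac{\gamma}{1+\gamma^2}\Big).
\]
By a Herglotz function we mean a holomorphic function $h$ in the upper
half-plane with $\im h\ge0$. The mass of its representing measure at a real
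point $t$ is $\lim_{y\to0^+}(-iy)h(t+iy)$.

\begin{theorem}\label{t4}
Let $\Gamma\subset\RR$ have at least three points. Then
$H_v(\Gamma,\Lambda)$ is an isometry from $\ell^2_v$ into $\ell^2_w$ if and
only if $\Lambda\subset\RR$ and
\begin{equation}\label{iso}
-\frac1{\varphi(z)+h(z)}
=\beta+\sum_\lambda w(\lambda)\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)
\end{equation}
for some real $\beta$ and some Herglotz function $h$ with no mass on
$\Gamma$.
\end{theorem}

\begin{proof}
If $H$ is an isometry, then $\Lambda\subset\RR$ by Theorem~\ref{t1}. So let
$\Lambda\subset\RR$, and denote the right-hand side of \eqref{iso} by
$\Phi$. When the columns of $H$ are in $\ell^2_w$, we have
\[
\sum_\lambda\frac{w(\lambda)}{(\lambda-\gamma)(\lambda-\gamma')}
=\frac{\Phi(\gamma)-\Phi(\gamma')}{\gamma-\gamma'},\qquad\gamma\ne\gamma' .
\]
Hence $H$ is an isometry if and only if, for a suitable $\beta$,
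\[
\sum_\lambda\frac{w(\lambda)}{(\lambda-\gamma)^2}=\frac1{v(\gamma)}
\quad\text{and}\quad\Phi(\gamma)=0\qquad(\gamma\in\Gamma).
\]
These two conditions together are equivalent to
$\Phi(\gamma+iy)/(iy)\to1/v(\gamma)$ as $y\to0^+$. To see this, apply
monotone convergence to the real part of the quotient, and then dominated
convergence to $(\Phi(\gamma+iy)-\Phi(\gamma))/(iy)$. The limit relation
says that the Herglotz function $-1/\Phi$ has mass $v(\gamma)$ at each
$\gamma$. Equivalently, $-1/\Phi-\varphi$ is a Herglotz function with no
mass on $\Gamma$.
\end{proof}

The unitary transforms of \cite[Theorem 2]{BMS} are those for which $h$ is
a real constant. The new part of Theorem~\ref{t4} is that $\Lambda$ must be
real. For measures already known to live on the line or the circle, the
parametrization is a form of the isometric embedding theorems of de~Branges
\cite{DB} and Aleksandrov \cite{AL}.

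\section{Orthogonal reproducing kernels}

Let $\mathcal H(\Gamma,v)$ be the space of functions
$\sum a(\gamma)v(\gamma)/(z-\gamma)$, with the norm of $a$ in $\ell^2_v$.
It has a reproducing kernel $k_\lambda$ at each point $\lambda\notin\Gamma$
where $\sum v(\gamma)|\lambda-\gamma|^{-2}<\infty$. By
\cite[Section 4]{BMS}, this is, up to a common factor, the general space
that satisfies the axioms of that paper and has an orthogonal basis of
reproducing kernels at $\Gamma$.

Suppose that the kernels at three distinct points
$\lambda_1,\lambda_2,\lambda_3$ outside $\Gamma$ are mutually orthogonal.
With $\Lambda=\{\lambda_1,\lambda_2,\lambda_3\}$ and
$w(\lambda)=\|k_\lambda\|^{-2}$, the transform $H$ is a co-isometry of rank
three. Theorem~\ref{t1} then gives the following statement.

\emph{If $\mathcal H(\Gamma,v)$ has three mutually orthogonal reproducing
kernels at points outside $\Gamma$, then $\Gamma$ lies on the circle or
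line through these points.}

The space is then of de~Branges--Clark type, as explained in
\cite[Section 5]{BMS}, where a complete orthogonal system was required.
Likewise, suppose that a system
$(\sqrt{w(\lambda)}\,k_\lambda)_{\lambda\in\Lambda}$ is a tight frame for
its closed span and that this span has dimension at least three. Then $H$
is a multiple of a partial isometry, and $\Gamma\cup\Lambda$ lies on a
circle or a line.

\section{Relation to earlier work}

The closest earlier result is \cite[Theorem 1]{BMS}. Baranov \cite{BA}
showed that $\Gamma$ lies on a line when a nearly invariant subspace of
finite codimension in a Cauchy--de~Branges space has an orthogonal basis of
reproducing kernels. Fasino \cite{FA} described the real square orthogonal
matrices of Cauchy type in terms of interlacing nodes. A related rigidity
theorem, for normal rank one perturbations of compressed shifts, is due to
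Jab{\l}o\'nski, Pietrzycki, Sarkar, and Stochel \cite{JPSS}. We know of no
earlier localization theorem that assumes only the multiplicity of one
singular value.

Several of our tools are borrowed from spectral geometry, where Cheng's
multiplicity bounds \cite{CH} are an analogue of Theorem~\ref{t2}.
Lemma~\ref{l1} combines the standard double commutator formula with the use
of the coordinates of the sphere as test functions, which goes back to
Hersch \cite{HE}. Observation (M) is in the spirit of van der Holst's use
of null vectors with minimal support \cite{HO}. Finally, $(e_x(y))$ is the
L\"owner matrix of the function $\bar z$, and the passage in Lemma~\ref{l5}
from finite rank to a rational interpolant is classical.

\end{document}
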